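\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lead}{\operatorname{top}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Primitive translation schemes on an odd prime power number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Feng and Momihara proved that a nonsymmetric primitive translation scheme on $p^2$ vertices has at least five classes. In this paper, we settle the three-class case for every power of $p$. A nonsymmetric primitive three-class translation scheme on $p^m$ vertices exists if and only if $p\equiv 3\pmod 4$ and $m$ is neither a prime nor a power of $2$. We determine all possible character tables and show that each of them occurs. We also determine the abelian $p$-groups which carry a primitive translation scheme with more than one class. The condition is that the group has order $p$, or its largest cyclic factor is repeated, or it is a direct product of several subgroups of equal order.
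\end{abstract}

\section{Introduction}

Brouwer, Cohen and Neumaier \cite[p.~68]{bcn} proposed the following picture of primitive translation schemes.
\begin{conj}\label{conj}
A primitive translation scheme on a group which is not elementary abelian is a Hamming scheme, or has Latin square or negative Latin square type.
\end{conj}
Exceptions of even order are known, cf.\ \cite{dx}. Feng and Momihara \cite{fm} took this conjecture as the starting point for a study of nonsymmetric primitive translation schemes on a prime power number of vertices. Two questions are basic here. Which parameters occur when the number of classes is small? Which groups occur at all?

For two classes the first question has a classical answer. A nonsymmetric two-class translation scheme is a skew Hadamard difference set. One of order $v$ exists if and only if $v=p^m$ with $p\equiv3\pmod4$ and $m$ odd \cite{cm,jo}. Much less is known for three classes. The primitive nonsymmetric examples listed in \cite{fm} have $36$ vertices or a power of $2$ vertices, see \cite{gc,lj}. We know of no earlier translation example of odd order. The nonexistence theorem of \cite{fm} excludes $p^2$ vertices, for up to four classes.

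Our main result answers the question for three classes and all odd prime powers. A \emph{multiplier} is a map $x\mapsto tx$ with $t$ coprime to the order of the group. Write $p^*=(-1)^{(p-1)/2}p$.

\begin{thm}\label{main}
Let $p$ be an odd prime. Consider a three-class translation scheme on $v=p^m$ vertices in which some multiplier interchanges two classes; this holds in every nonsymmetric scheme. Then there are integers $b,e,j$ with
\[
m=e(2j+1),\qquad j\ge0,\qquad 1\le b<e,\qquad b\text{ odd},
\]
such that the scheme or its dual has the character table
\begin{equation}\label{table}
\begin{pmatrix}
1&k/2&k/2&v-1-k\\
1&(\rho+\theta)/2&(\rho-\theta)/2&-1-\rho\\
1&(\rho-\theta)/2&(\rho+\theta)/2&-1-\rho\\
1&\tau/2&\tau/2&-1-\tau
\end{pmatrix}.
\end{equation}
Here $q=p^e$, $\alpha=(p^b-1)/(q-1)$, and
\[
k=\alpha(v-1),\quad \tau=\alpha(q^{j+1}-1),\quad \rho=\tau-p^bq^j,\quad \theta=q^j\big(\sqrt{p^*}\big)^{b}.
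\]
Conversely, every such table belongs to a translation scheme on $\Z_p^m$. The scheme is nonsymmetric if and only if $p\equiv3\pmod4$, and it is primitive if and only if $j\geq1$.
\end{thm}

\begin{cor}\label{orders}
Let $p$ be an odd prime. There is a nonsymmetric primitive three-class translation scheme on $p^m$ vertices if and only if $p\equiv3\pmod4$ and $m$ is neither a prime nor a power of $2$.
\end{cor}

The smallest example has $729$ vertices and valencies $91,91,546$.

Song \cite{song} asked for primitive two-class schemes, other than Paley graphs, with a skew-symmetric four-class fission scheme. One conference graph on $37^3$ vertices with this property was found by computer in \cite{fm}. Our construction gives infinitely many answers which are not conference graphs (Theorem~\ref{four}).

The second question goes back to Burnside, Schur and Wielandt \cite{wi}; see \cite{pr} for a recent account. For groups of odd prime power order, the following theorem replaces Conjecture~\ref{conj}.

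\begin{thm}\label{groups}
Let $p$ be an odd prime and $G$ an abelian $p$-group with $|G|>p$. Then $G$ carries a primitive translation scheme with at least two classes if and only if one of the following holds:
\begin{itemize}
\item[(a)] the largest cyclic factor of $G$ occurs at least twice;
\item[(b)] $G$ is a direct product of two or more subgroups of equal order.
\end{itemize}
If \textup{(a)} fails, every primitive translation scheme on $G$ is symmetric.
\end{thm}

For instance, $\Z_{p^2}^2\times\Z_p$ carries a primitive scheme, and this scheme satisfies no alternative of Conjecture~\ref{conj}.

The necessity of (a) or (b) is essentially due to Bercov \cite{be}. We include a short proof, which also gives the last assertion. Our contribution to Theorem~\ref{groups} is the construction under (a). A later paper of Bercov is summarized in \cite{pr} as an equivalence. We have not consulted that paper, and we know of no published construction for groups such as $\Z_{p^2}^2\times\Z_p$.

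Three problems remain outside our results. We do not treat $p=2$. For at most four classes we determine the possible orders $p^m$, except when $p\equiv3\pmod4$ and $m\ge4$ is a power of $2$ (Corollary~\ref{atmost}). Finally, we do not decide whether the group of a nonsymmetric primitive scheme with two or three classes must be elementary abelian. For two classes this is a well-known open problem \cite[Problem~14]{eklo}. For four classes the answer is negative (Theorem~\ref{nonel}).

\section{Preliminaries}

Let $G$ be a finite abelian group of order $v$, with character group $\widehat G$. We write $\one_X$ for the indicator function of a set $X$, and $\delta$ for that of the identity element. The Fourier transform of $\varphi$ is $\widehat\varphi(\chi)=\sum_x\varphi(x)\chi(x)$.

A \emph{$d$-class translation scheme} is a partition $\{0\},R_1,\dots,R_d$ of $G$, stable under $x\mapsto-x$, such that the functions constant on its parts are closed under convolution. We call these the \emph{class functions}. We use the following standard facts, see \cite[Section~2.10]{bcn} and \cite{bm}.

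\begin{itemize}
\item[(F1)] Call two characters equivalent if they have the same sum on every part. A partition $\{0\},R_1,\dots,R_d$ stable under $x\mapsto-x$ is a translation scheme if and only if the nonprincipal characters form at most $d$ equivalence classes. There are then exactly $d$, and they form the \emph{dual} scheme. The Fourier transform maps the class functions onto those of the dual.
\item[(F2)] (Schur--Wielandt) Every multiplier permutes the classes.
\item[(F3)] A scheme is \emph{primitive} if every $R_i$ generates $G$. Equivalently, $\chi(R_i)\ne|R_i|$ for every $i$ and every nonprincipal $\chi$. A scheme is primitive if and only if its dual is.
\end{itemize}

If $G$ is a $p$-group with $p$ odd, the multipliers form a cyclic group. Its only character of order two is the Legendre symbol $(t/p)$.

We identify $\F_q^n$ with its character group by means of the dot product and the canonical additive character. Let $\omega$ be a nontrivial multiplicative character of $\F_q$, with $\omega(0)=0$, and let $g(\omega)$ be its Gauss sum. Then
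\begin{equation}\label{gauss}
\widehat\omega=g(\omega)\overline\omega,\qquad g(\omega)g(\overline\omega)=\omega(-1)q.
\end{equation}
The quadratic character of $\F_{p^b}$ has Gauss sum $\pm(\sqrt{p^*})^b$.

Put $\varepsilon=\sqrt{p^*}/\sqrt p\in\{1,i\}$. For $p\nmid\lambda$ we have
\begin{equation}\label{quad}
\sum_{y\in\Z/p^f}e^{2\pi i\lambda y^2/p^f}=
\begin{cases}p^{f/2}&\text{if $f$ is even},\\ (\lambda/p)\,\varepsilon\, p^{f/2}&\text{if $f$ is odd}.\end{cases}
\end{equation}
See \cite{bew} for these evaluations.

\section{The parameters of three-class schemes}\label{sec:par}

In this section, we prove the first assertion of Theorem~\ref{main}. Let $D,D',T$ be the three classes, where a multiplier interchanges $D$ and $D'$. The group of multipliers is cyclic, so it fixes $T$ and acts on $\{D,D'\}$ through the Legendre symbol. In particular, the scheme is nonsymmetric if and only if $(-1/p)=-1$.

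The Fourier transform commutes with this action, up to inverting the multiplier. Hence the dual classes $D^*,D'^*,T^*$ can be labelled so that the multipliers act on them in the same way. Put
\[
S=D\cup D',\qquad f=\one_D-\one_{D'},\qquad k=|S|,\qquad \ell=|T|,
\]
and define $S^*,f^*,k^*,\ell^*$ likewise for the dual.

The class functions on which the multipliers act through the Legendre symbol are the multiples of $f$. The invariant ones are spanned by $\delta$, $\one_S$ and $\one_G$. Therefore
\begin{equation}\label{ft}
\widehat f=\theta f^*,\qquad \widehat{\one_S}=\tau+\Delta\one_{S^*}+(k-\tau)\delta
\end{equation}
for some constants $\theta,\tau,\Delta$. Here $\tau$ and $\Delta$ are integers, since $S$ is fixed by all multipliers. Let $\theta^*,\Delta^*$ be the corresponding constants of the dual.

\begin{lem}\label{powers}
We have $\theta=\pm(\sqrt{p^*})^{s}$ with $s$ odd, and $\Delta=\pm p^a$. Moreover, $\tau$ is even.
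\end{lem}
\begin{proof}
The automorphism of the cyclotomic field which raises roots of unity to the power $t$ maps $\widehat f(\chi)$ to $\widehat f(\chi^t)=(t/p)\widehat f(\chi)$. So the algebraic integer $\theta$ lies in $\Z\sqrt{p^*}$, and so does $\theta^*$. Fourier inversion in \eqref{ft} gives $\theta\theta^*=\pm v$ and $\Delta\Delta^*=v$. This proves the first assertion.

For $\chi\in T^*$ we have $\chi(D)=\chi(D')=\tau/2$, and this is an algebraic integer.
\end{proof}

\begin{lem}\label{ratio}
Put $l=m-s$ and $b=2a-s$. After passing to the dual if necessary, $l$ and $b$ are positive. With $e=b+l$ and $\alpha=(p^b-1)/(p^e-1)$, we then have
\[
k=\alpha(v-1),\qquad \tau=-\alpha(1+p^l\Delta).
\]
\end{lem}
\begin{proof}
Parseval's identity for $f$ reads $vk=p^sk^*$. Thus $k^*=p^lk$.

The values of $\widehat{\one_S}$ at the nonprincipal characters have sum $-k$, and their squares have sum $vk-k^2$. They take two values, differing by $\Delta$, with multiplicities $k^*$ and $\ell^*$. Computing their variance in both ways gives
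\[
\Delta^2k^*\ell^*=vk\ell .
\]
Hence $\ell=p^b\ell^*$. Since $k+\ell=k^*+\ell^*$, we get $k(p^l-1)=\ell^*(p^b-1)$. Now $b$ is odd, hence nonzero, so $b$ and $l$ have the same sign. Passing to the dual changes both signs.

The equation $v-1-k=p^b(v-1-p^lk)$ gives the value of $k$. The equation $k+(v-1)\tau+k^*\Delta=0$ then gives $\tau$.
\end{proof}

Put $c=l+a$. Then $2c=m+e$ and $p^l\Delta=\pm p^c$. Let
\[
h=\gcd(b,e),\qquad N=\frac{p^e-1}{p^h-1}.
\]
The denominator of $\alpha$ in lowest terms is $N$. Since $\tau$ is an integer, $N$ divides $1+p^l\Delta$.

Since $b<e$, we have $h\le e/2$, and so $N>p^{e-h}\ge p^{e/2}$. The order of $p$ modulo $N$ divides $e$ and exceeds $e/2$. It is therefore equal to $e$.

Suppose first that $\Delta>0$. Then $p^c\equiv-1\pmod N$. So $e$ is even, $c\equiv e/2\pmod e$, and $N$ divides $p^{e/2}+1$. As $N>p^{e-h}$, this forces $h=e/2$, and thus $b=e/2$. It follows that $c/b$ is odd and
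\[
-\tau=\frac{p^c+1}{p^b+1}=1-p^b+p^{2b}-\dots+p^{c-b}.
\]
The right side has an odd number of odd terms. This contradicts Lemma~\ref{powers}.

Hence $\Delta<0$ and $p^c\equiv1\pmod N$. Write $c=e(j+1)$ with $j\ge0$. Then
\[
m=e(2j+1),\qquad a=b+ej,\qquad s=b+2ej,\qquad \tau=\alpha(p^{e(j+1)}-1).
\]
With $\rho=\tau+\Delta$, the equations \eqref{ft} give the table \eqref{table}.

It remains to read off primitivity. If $j=0$, then $\tau=k$ and the scheme is imprimitive. If $j\ge1$, then $|\tau|$, $|\rho|$ and $-1-\rho=(1-\alpha)(q^j-1)$ satisfy
\[
0<\tau<k,\qquad \rho<0,\qquad 0<-1-\rho<(1-\alpha)(v-1)=\ell .
\]
So both $S$ and $T$ generate $G$. The classes $D$ and $D'$ generate the same subgroup, so the scheme is primitive.

\section{Schemes with the admissible character tables}

Let $q=p^e$ and $n=2j+1$. We use a decomposition of $\F_q^n\setminus\{0\}$ which comes from Turyn's construction of $C$-matrices \cite{tu}. The case $n=3$ is due to Goldberg \cite{go}. Their constructions correspond to the quadratic character in Lemma~\ref{lift} below.

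Index the coordinates by $\Z_n$. A \emph{matching} $\cM$ is a set of mutually disjoint pairs $(i,i+1)$ of distinct positions. The other positions are called \emph{free}. List them as $i_1<\dots<i_{2s+1}$, where $s=j-|\cM|$. Define
\begin{align*}
C_\cM&=\{x: x_{i+1}=0\text{ for }(i,i+1)\in\cM,\ x_i\neq0\text{ for }i\text{ free}\},\\
C'_\cM&=\{y: y_{i}=0\text{ for }(i,i+1)\in\cM,\ y_i\neq0\text{ for }i\text{ free}\}.
\end{align*}

\begin{lem}
The sets $C_\cM$ partition $\F_q^n\setminus\{0\}$, and so do the sets $C'_\cM$.
\end{lem}
\begin{proof}
Every matching has a free position, so $0\notin C_\cM$. Let $x\ne0$, and consider a maximal cyclic run of zeros in $x$. If $x\in C_\cM$, the last zero of the run is not free, and it is not the first member of a pair. So it is paired with its predecessor.

Repeating this argument, the run is paired off from its end. If its length is odd, the last pair formed uses the nonzero entry preceding the run. All remaining nonzero entries must be free. This prescribes one matching, and $x$ does lie in the corresponding set. For the sets $C'_\cM$, reverse the cyclic order.
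\end{proof}

We can therefore define $\pi,\pi':\F_q^n\setminus\{0\}\to\F_q^*$ by
\[
\pi(x)=\frac{x_{i_1}x_{i_3}\cdots x_{i_{2s+1}}}{x_{i_2}x_{i_4}\cdots x_{i_{2s}}}\quad(x\in C_\cM),\qquad
\pi'(y)=(-1)^s\frac{y_{i_1}y_{i_3}\cdots y_{i_{2s+1}}}{y_{i_2}y_{i_4}\cdots y_{i_{2s}}}\quad(y\in C'_\cM).
\]
Put $\pi(0)=\pi'(0)=0$. Note that $\pi(tx)=t\pi(x)$ for $t\in\F_q$.

\begin{lem}\label{lift}
If $\varphi:\F_q\to\mathbb C$ satisfies $\varphi(0)=0$ and $\sum_x\varphi(x)=0$, then
\[
\widehat{\varphi\circ\pi}=q^j\,\widehat\varphi\circ\pi'.
\]
\end{lem}
\begin{proof}
By linearity we may assume that $\varphi=\omega$ is a nontrivial multiplicative character. The function $\one_{C_\cM}\cdot(\omega\circ\pi)$ is a product of functions of single coordinates. A pair $(i,i+1)$ contributes $\delta(x_{i+1})$, whose transform in these two variables is $q\,\delta(y_i)$. The free positions contribute $s+1$ factors $\omega$ and $s$ factors $\overline\omega$. By \eqref{gauss}, the transform of the product is
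\[
q^{|\cM|}\,q^s\,g(\omega)\,\one_{C'_\cM}\cdot(\overline\omega\circ\pi').
\]
Now sum over $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{sec:par}, only existence remains. Let $Z$ be any $\F_p$-subspace of $\F_q$ of dimension $b$, and let $Z^\perp$ be its annihilator. Transport the quadratic character of $\F_{p^b}$ to $Z$ by a linear isomorphism, and extend it by zero to a function $\eta$ on $\F_q$. Then $\widehat\eta$ vanishes on $Z^\perp$ and equals $\pm(\sqrt{p^*})^b$ elsewhere. Since $b$ is odd, $\eta(tx)=(t/p)\eta(x)$ for $t\in\F_p^*$.

Put $f=\eta\circ\pi$, and let $D,D',T$ be the sets of nonzero vectors on which $f$ equals $1,-1,0$, respectively. Nonsquare multipliers interchange $D$ and $D'$.

Let $S=D\cup D'$ and $\varphi=\one_{Z\setminus\{0\}}-\alpha\one_{\F_q^*}$. Then $\varphi$ satisfies the hypothesis of Lemma~\ref{lift}, and
\[
\one_S=\varphi\circ\pi+\alpha(1-\delta).
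\]
It follows that $|S|=\alpha(v-1)$. For $y\ne0$, we obtain
\[
\big(\widehat{\one_S}(y),\widehat f(y)\big)=
\begin{cases}(\tau,0)&\text{if }\pi'(y)\in Z^\perp,\\ (\rho,\pm\theta)&\text{otherwise}.\end{cases}
\]
Thus the nonprincipal characters form at most three equivalence classes. By (F1) we have a scheme, and its character table is \eqref{table}.
\end{proof}

Corollary~\ref{orders} follows at once. Indeed, $m$ has a factorization $e(2j+1)$ with $e\ge2$ and $j\ge1$ exactly when it is neither a prime nor a power of $2$.

\begin{thm}\label{four}
Suppose that $p\equiv3\pmod4$, $e$ is even and $j\geq1$. Then the strongly regular Cayley graph of $S$ constructed above has a primitive skew-symmetric four-class fission scheme. This graph is not a conference graph.
\end{thm}
\begin{proof}
Since $e-b$ is odd, the quadratic character of $\F_{p^{e-b}}\cong\F_q/Z$ pulls back to an odd function $\eta'$ on $\F_q$. Its transform equals $\pm p^b(\sqrt{-p})^{e-b}$ on $Z^\perp\setminus\{0\}$ and vanishes elsewhere.

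Split $T$ according to the sign of $\eta'\circ\pi$. By Lemma~\ref{lift}, the dual class on which $\pi'(y)\in Z^\perp$ splits into two parts, and the other dual classes do not split. Now (F1) applies. The symmetrization consists of $S$ and $T$, which generate the group, and $\alpha<1/2$.
\end{proof}

\begin{remark}
For $q\equiv5\pmod8$, Lemma~\ref{lift} also shows that the preimages under $\pi$ of the four quartic cyclotomic classes form a skew-symmetric fission scheme of a conference graph. In the notation of \cite{mw}, its parameter $g$ is $q^j$ times that of the cyclotomic scheme. For $q=37$ and $j=1$ we get $g=37$, the value found in \cite{fm}.
\end{remark}

\begin{cor}\label{atmost}
Let $p$ be an odd prime, and exclude the case where $p\equiv3\pmod 4$ and $m\geq4$ is a power of $2$. There is a nonsymmetric primitive translation scheme with at most four classes on $p^m$ vertices if and only if either $p\equiv3\pmod4$ and $m\ne2$, or $p\equiv5\pmod8$ and $m$ is odd.
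\end{cor}
\begin{proof}
Let $p\equiv3\pmod4$. For odd $m$, use the Paley tournament. For even $m\neq2$, use Corollary~\ref{orders}. The case $m=2$ is excluded by \cite{fm}.

Let $p\equiv1\pmod4$. The stabilizer of a nonsymmetric class in the cyclic group of multipliers does not contain $-1$. So the length of its orbit is divisible by the $2$-part of $p-1$. Hence $p\equiv5\pmod8$, and there are four classes, permuted transitively.

The symmetrization then has two classes, interchanged by the nonsquare multipliers. Let $f$ be the difference of their indicators. As in Lemma~\ref{powers}, $\widehat f=\theta f^*$ with $\theta\in\Z\sqrt p$. Parseval's identity gives $\theta^2=p^m$, so $m$ is odd. Conversely, the quartic cyclotomic scheme is an example.
\end{proof}

\section{Primitive schemes on abelian $p$-groups}

Throughout this section $p$ is odd and $\zeta=e^{2\pi i/p}$. Under condition (b) of Theorem~\ref{groups}, the Hamming scheme is primitive, since the factors have order at least $3$. This covers the noncyclic elementary abelian groups.

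\subsection{A repeated largest factor}
Put $\gamma(G)=1$ if $|G|$ is a square, and $\gamma(G)=\varepsilon$ otherwise. Call $F:G\to\F_p$ \emph{good} if $F(0)=0$, $F(tx)=t^2F(x)$ for $p\nmid t$, and
\[
\widehat{\zeta^F}=\gamma(G)\sqrt{|G|}\;\zeta^{F^*}
\]
for some $F^*:\widehat G\to\F_p$. On elementary abelian groups these are weakly regular bent functions. The passage from such functions to schemes is due to Pott, Tan, Feng and Ling \cite{ptfl}. Our building block is a variant of the Maiorana--McFarland construction.

\begin{lem}\label{block}
Let $R=\Z/p^f$ with $f\ge1$, and let $G=R\times R\times H$ with $p^fH=0$. Put $\psi(u)=e^{2\pi iu/p^f}$. Write the elements of $G$ as $(x,z,y)$ and its characters as $\psi(ax+cz)\beta(y)$.

There is an $\F_p$-valued function $F$ on the set $E=\{x\in R^\times\}$, homogeneous of degree two, with the following property. The transform of $\one_E\zeta^F$ vanishes if $c\notin R^\times$. If $c\in R^\times$, it equals $\gamma(G)\sqrt{|G|}$ times a power of $\zeta$.
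\end{lem}
\begin{proof}
Write $H=\prod\Z/p^{f_i}$ and put $\kappa(y)=\sum\lambda_ip^{f-f_i}y_i^2$, with units $\lambda_i$. By \eqref{quad}, we may choose the $\lambda_i$ so that $\sum_y\psi(\nu\kappa(y))=\gamma(H)\sqrt{|H|}$ for every square unit $\nu$. Completing the square gives a function $\kappa^*:\widehat H\to R$ such that
\[
\sum_y\psi(\nu\kappa(y))\beta(y)=\gamma(H)\sqrt{|H|}\;\psi(-\kappa^*(\beta)/\nu).
\]
Let $\lead(u)\in\F_p$ be the digit of $p^{f-1}$ in the base $p$ expansion of $u\in R$. Define
\[
F(x,z,y)=x^2\lead\big(z/x+\kappa(y)/x^2\big)\bmod p.
\]
Since $\lead(u+p^{f-1})=\lead(u)+1$, there are constants $w_\mu$ such that
\[
\zeta^{\lambda\lead(u)}=\sum_{\mu\equiv\lambda\ (p)}w_\mu\psi(\mu u)\qquad(\lambda\in\F_p^*).
\]
The transform in question is therefore
\[
\sum_{x\in R^\times}\ \sum_{\mu\equiv x^2\ (p)}w_\mu\psi(ax)\sum_z\psi\big((\mu/x+c)z\big)\sum_y\psi\big(\mu\kappa(y)/x^2\big)\beta(y).
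\]
The sum over $z$ vanishes unless $c$ is a unit and $x=-\mu/c$. In that case the condition $\mu\equiv x^2$ becomes $\mu\equiv c^2\pmod p$, and $\mu/x^2=c^2/\mu$ is a square. With $u^*=-a/c-\kappa^*(\beta)/c^2$, the transform equals
\[
p^f\gamma(H)\sqrt{|H|}\sum_{\mu\equiv c^2\ (p)}w_\mu\psi(\mu u^*)=\gamma(G)\sqrt{|G|}\;\zeta^{c^2\lead(u^*)}.\qedhere
\]
\end{proof}

\begin{lem}\label{good}
If the largest cyclic factor of $G$ is repeated, then $G$ has a good function.
\end{lem}
\begin{proof}
Let $G$ have exponent $p^e$. We use induction on $e$. For $e=1$, take a nondegenerate quadratic form of suitable discriminant.

Let $e\ge2$ and $Z=p^{e-1}G\cong\F_p^r$, where $r\ge2$. The incidence graph of the one-dimensional subspaces and the hyperplanes of $Z$ is regular and bipartite, so it has a perfect matching. Thus we can assign to each one-dimensional subspace $L$ a hyperplane $W_L\supseteq L$, bijectively. Put
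\[
U_L=\{g\in G:p^{e-1}g\in L\},\qquad G_L=U_L/W_L.
\]

Fix $L$. We may write $G=\la g_1\ra\times\dots\times\la g_r\ra\times H_0$, where the $g_i$ have order $p^e$ and $p^{e-1}H_0=0$, in such a way that $L=\la p^{e-1}g_1\ra$ and $W_L=\la p^{e-1}g_i:i\ne2\ra$. Then
\[
G_L\cong\Z_{p^{e-1}}\times\Z_{p^{e-1}}\times\big(\Z_{p^{e-2}}^{\,r-2}\times H_0\big).
\]
The first two factors are generated by $g_1$ and $pg_2$. Use them as the coordinates $x,z$ of Lemma~\ref{block}. An element of $U_L$ has order $p^e$ exactly when $x$ is a unit. A character of $G$ which is trivial on $W_L$ is nontrivial on $Z$ exactly when $c$ is a unit.

Suppose that a function $\varphi$ on $G_L$ is pulled back to $U_L$ and extended by zero to $G$. Its transform is then $|W_L|\widehat\varphi(\chi|_{U_L})$ if $\chi$ is trivial on $W_L$, and zero otherwise. Also $|W_L|\sqrt{|G_L|}=\sqrt{|G|}$ and $\gamma(G_L)=\gamma(G)$.

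Now fix one subspace $L_0$. On $U_{L_0}$, define $F$ by pulling back a good function on $G_{L_0}$, which exists by induction. For $L\ne L_0$, define $F$ on the elements of order $p^e$ in $U_L$ by Lemma~\ref{block}. These domains partition $G$.

The transform of the first piece of $\zeta^F$ is supported on the characters trivial on $W_{L_0}$. For $L\neq L_0$, the transform of the corresponding piece is supported on the characters whose restriction to $Z$ has kernel $W_L$. These supports partition $\widehat G$. On each of them, the transform is $\gamma(G)\sqrt{|G|}$ times a power of $\zeta$. Hence $F$ is good.
\end{proof}

Let $G$ satisfy (a) and not be elementary abelian, so that $v=|G|\geq p^4$. Let $F$ be good. Galois conjugation gives, for $p\nmid\lambda$,
\[
\widehat{\zeta^{\lambda F}}(\chi)=\pm\gamma(G)\sqrt v\,\zeta^{\lambda F^*(\chi^{1/\lambda})}.
\]
The sign depends only on $\lambda$, and it is $+$ when $\lambda$ is a square modulo $p$. For $\lambda=t^2$, the left side also equals $\widehat{\zeta^F}(\chi^{1/t})$. Comparing the two expressions shows that $F^*(\chi^t)=t^2F^*(\chi)$. Thus $\widehat{\zeta^{\lambda F}}(\chi)$ depends only on $\lambda$ and $F^*(\chi)$.

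Put $D_u=F^{-1}(u)\setminus\{0\}$ for $u\in\F_p$. These sets are symmetric. For nonprincipal $\chi$, the sums $\chi(D_u)$ depend only on $F^*(\chi)$, and
\[
|\chi(D_u)|\le\frac{p-1}{p}\sqrt v+1<\frac vp-\frac{p-1}{p}\sqrt v-1\le|D_u|.
\]
By (F1) and (F3), the $D_u$ form a primitive $p$-class scheme. This proves the sufficiency in Theorem~\ref{groups}.

\subsection{A unique largest factor}
Given a translation scheme, let $C(y)$ denote the class of $y$, and put
\[
d(w)=|\{y\in G:C(y+w)\ne C(y)\}|.
\]
This is a sum of intersection numbers, so it depends only on $C(w)$.

\begin{lem}\label{major}
Consider a primitive translation scheme on $G$, and subgroups $P\le M$ with $|P|=[G:M]=p$. Suppose that $C$ is constant on every coset of $P$ outside $M$. Then all but at most one of the points of each coset $y+P$ lie in the same class $C_P(y)$. The set $P\setminus\{0\}$ lies in a single class $Z$, and
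\[
C_P(y+n)=C_P(y)\qquad(y\in G,\ n\in Z\setminus M).
\]
\end{lem}
\begin{proof}
For each coset $B\subseteq M$ of $P$, choose a class which meets $B$ in the most points. Call the other points of $B$ \emph{exceptional}, and let $t$ be the total number of exceptional points.

Let $z\in P\setminus\{0\}$. Every pair $(y,y+z)$ counted by $d(z)$ contains an exceptional point, so $d(z)\le2t$. By primitivity, the class of $z$ contains some $n\notin M$. Each of the cosets $B+n$ and $B-n$ lies in one class. Counting the pairs $(y,y+n)$ with an end in $M$, we get $d(n)\ge2t$. Hence $d(z)=d(n)=2t$.

The first equality shows that no two exceptional points differ by $z$. As $z$ is arbitrary, each coset has at most one exceptional point. Since $p\geq3$, the class $C_P(y)$ is well defined. The exceptional point of $P$ is $0$.

The equality $d(n)=2t$ shows that $B\pm n$ lies in the class $C_P(B)$. It also shows that $C(y+n)=C(y)$ when neither point lies in $M$. This proves the last assertion.
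\end{proof}

Assume now that $|G|>p$ and (a) fails. Then $G$ has exponent $p^e$ with $e\ge2$. The subgroup $P=p^{e-1}G$ has order $p$, and it lies in the subgroup $M=\{x:p^{e-1}x=0\}$ of index $p$.

Take a primitive scheme on $G$, and fuse its classes along the orbits of the multiplier $1+p^{e-1}$. This multiplier fixes $M$ pointwise, and its orbits outside $M$ are the cosets of $P$. So the fused scheme satisfies the hypothesis of Lemma~\ref{major}, and the classes meeting $M$ are unchanged. We work with the fused scheme. Put
\[
K=\la Z\setminus M\ra,\qquad \Omega=\{y:C(y)\ne C_P(y)\}\subseteq M.
\]
Then $P\le K$, the function $C_P$ is $K$-invariant, and $d(s)=2|\Omega|$ for $s\in Z$. Every coset of $K$ has a point outside $M$, so $C_P(y)=Z$ exactly when $y\in K$.

\medskip
\emph{Step 1: $\Omega$ meets each coset of $K$ at most once.}
Let $s\in K\setminus\Omega$. Then $s\in Z$, and every $y$ counted by $d(s)$ lies in $\Omega\cup(\Omega-s)$. So these two sets are disjoint. Hence $(\Omega-\Omega)\cap K\subseteq\Omega$, and in particular $K\cap\Omega$ is a subgroup.

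Suppose that this subgroup contains a subgroup $P'$ of order $p$. Lemma~\ref{major} applies to $P'$ as well. Let $Z'\ne Z$ be the class containing $P'\setminus\{0\}$. Choose $n'\in Z'\setminus M$ and $z\in P\setminus\{0\}$. The coset $z+P'$ lies in $K\setminus\Omega\subseteq Z$. Therefore
\[
Z=C_{P'}(z)=C_{P'}(z+n')=C(z+n')=C(n')=Z',
\]
a contradiction. Thus $K\cap\Omega=\{0\}$, and the claim follows.

\medskip
\emph{Step 2: $G=K\times\Omega$.}
We have $Z=(K\setminus\{0\})\cup T$ with $T=Z\setminus K\subseteq\Omega$. Every class function is the sum of a $K$-invariant function and a function supported on $\Omega$. Moreover, a function has at most one expression as a $K$-invariant function plus a function supported on $M$.

Apply this to the convolution powers of $\one_Z+\delta=\one_K+\one_T$. It shows that all convolution powers of $\one_T$ are supported on $\Omega$. So $\la T\ra\subseteq\Omega$. Since $Z$ generates $G$, Step~1 gives $\Omega=\la T\ra$ and $G=K\times\Omega$.

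\medskip
\emph{Step 3: $Z$ is a Hamming relation.}
Put $u=|K|$. The Cayley graph $\Gamma$ of $Z=-Z$ is the Cartesian product of the complete graph on $K$ with the Cayley graph of $T$ on $\Omega$. For $y$ at distance $i$ from $0$, let $c(y)$ and $a(y)$ be the numbers of its neighbours at distances $i-1$ and $i$. The numbers $i$, $c(y)$ and $a(y)$ depend only on $C(y)$.

Each nontrivial class has an element outside $M$. This element has the form $x+w$ with $0\ne x\in K$ and $w\in\Omega$. Here $w$ is one step closer to $0$, and
\[
c(x+w)=c(w)+1,\qquad a(x+w)=a(w)+u-2.
\]
By induction, $c(y)=i$ and $a(y)=i(u-2)$. So $\Gamma$ is distance-regular with the intersection array of a Hamming graph $H(r,u)$. By Egawa's theorem \cite{eg}, such a graph is isomorphic to $H(r,u)$ whenever $u\ne4$.

Let $K_1=K,K_2,\dots,K_r$ be the maximal cliques through $0$. Take nonzero elements $s\in K_i$ and $s'\in K_h$ with $i\ne h$. The multiplier $2$ fixes $Z$, so $s$ is adjacent to $-s$, and hence $s'\ne-s$. Thus $s+s'$ is the second common neighbour of $s$ and $s'$. Consequently, translation by $s$ preserves the coordinate direction $h$ of $H(r,u)$ for every $h\ne i$. It then preserves the direction $i$ too, so $K_i+s=K_i$.

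The $K_i$ are therefore subgroups, and $G=K_1\times\dots\times K_r$.

\medskip
Finally, let $s\in Z$. Exactly $2u^{r-1}=d(s)$ elements change their Hamming weight when $s$ is added. So all other elements keep their class. It follows that $C(y)$ depends only on the set of nonzero coordinates of $y$.

Hence every class is symmetric and meets $P+\Omega\subseteq M$. The fusion was therefore trivial, and the original scheme is symmetric. If it has at least two classes, then $r\ge2$ and (b) holds. This completes the proof of Theorem~\ref{groups}. \qed

\begin{remark}
When \textup{(a)} fails, the proof shows that every primitive scheme lies between a tensor power of a one-class scheme and a Hamming scheme. These are the Hamming sandwiches of Eberhard \cite{eb}.
\end{remark}

\subsection{Nonsymmetric schemes of large exponent}
The last construction uses a signed sum of cyclic subgroups, as in the partial difference sets of Davis \cite{da}.

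\begin{thm}\label{nonel}
If $p\equiv3\pmod4$ and $e$ is odd, then $\Z_p^e\times\Z_{p^e}^2$ carries a nonsymmetric primitive four-class translation scheme.
\end{thm}
\begin{proof}
Let $q=p^e$ and $R=\Z/q$. Put $h(0)=0$. For $0<t<q$, let $h(t)$ be the Legendre symbol of the leading base $p$ digit of $t$. If $0\le t_0<p^i\le q$, the sum of $h(t)$ over all $t\equiv t_0\pmod{p^i}$ is $h(t_0)$. On $R^2$, define
\[
\varphi=\sum_{t\in R}h(t)\one_{\la(1,t)\ra}+\sum_{t\in pR}h(t)\one_{\la(t,1)\ra}.
\]
An element of order $p^i>1$ lies in the subgroups of just one of the two sums, namely those with $t$ in one residue class modulo $p^i$. This is the zero class exactly when one coordinate of the element vanishes. Also $\varphi(0)=0$. So $\varphi$ is an even function, equal to $0$ on the two axes and to $\pm1$ elsewhere.

The annihilator of each of these subgroups is its image under $(y,z)\mapsto(-z,y)$. Hence $\widehat\varphi$ is $0$ on the axes and $\pm q$ elsewhere.

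Let $\eta$ be the quadratic character of $\F_q$. In the Hamming scheme on $\F_q\times R\times R$, split the class of weight three according to the sign of the odd function $\eta(x)\varphi(y,z)$. The transform of this function is $\pm q\sqrt{-q}$ on the characters of weight three, and zero on the others. By (F1), we obtain a four-class scheme. It is primitive because its symmetrization is the Hamming scheme.
\end{proof}

\end{document}
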